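# Sharp rates, the Besov endpoint and extremes for discrete fractional Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nitti and Schweiger proved that the discrete fractional Gaussian field of order $s\ge0$ on a Lipschitz domain converges in law in Besov spaces of smoothness $\sigma<s-d/2$. We couple the discrete and continuous fields and determine the optimal exponent of convergence, $\min(s-d/2-\sigma,1)$. The coupling also gives convergence on much rougher domains. We settle the endpoint $\sigma=s-d/2$, and we prove convergence in law of the normalized maximum for $d=2s$ and $d>2s$. These three cases were left open in their paper.

## 1. Setting and results

Fix $d\ge1$, $s\ge0$ and a nonempty bounded open set $\Omega\subset\mathbb R^d$. Put $H=s-d/2$ and $\Omega_h=\Omega\cap h\mathbb Z^d$, where $0<h\le1/2$. Constants do not depend on $h$. We write sd for standard deviation, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\bar d\xi=(2\pi)^{-d}d\xi$ and $\mathbb T_h=[-\pi/h,\pi/h)^d$.

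For lattice functions let $\hat v(\xi)=h^d\sum_xe^{-ix\cdot\xi}v(x)$ and $\langle v,g\rangle_h=h^d\sum_xv(x)g(x)$. Set $M_h(\xi)^2=\sum_j4h^{-2}\sin^2(h\xi_j/2)$, $M=M_1$, and
$$\mathcal E(u)=\int_{\mathbb R^d}|\xi|^{2s}|\hat u|^2\,\bar d\xi,\qquad \mathcal E_h(v)=\langle v,(-\Delta_h)^sv\rangle_h=\int_{\mathbb T_h}M_h^{2s}|\hat v|^2\,\bar d\xi .$$
For open $U$, let $\mathcal B(U)$ be the set of $u$ in the $H^s(\mathbb R^d)$-closure of $C_c^\infty(U)$ with $\mathcal E(u)\le1$. Let $\mathcal B_h$ be the set of lattice functions vanishing off $\Omega_h$ with $\mathcal E_h(v)\le1$.

The discrete field $\varphi_h$ vanishes off $\Omega_h$ and has density proportional to $e^{-\mathcal E_h/2}$. It and the continuous field $\varphi$ are the centred Gaussian fields with
$$\operatorname{sd}\langle\varphi_h,g\rangle_h=\sup_{v\in\mathcal B_h}\langle v,g\rangle_h,\qquad \operatorname{sd}\langle\varphi,f\rangle=\sup_{u\in\mathcal B(\Omega)}\langle u,f\rangle.\tag{1.1}$$

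We interpolate by $I_hv(x)=\sum_yv(y)\Theta((x-y)/h)$. Here $\Theta\in L^1$ is real and compactly supported, $\int\Theta=1$, and
$$S_\Theta(\xi):=\sum_{n\in\mathbb Z^d}|\xi+2\pi n|^{2s}|\hat\Theta(\xi+2\pi n)|^2\le CM(\xi)^{2s}\qquad(\xi\in\mathbb T_1).\tag{1.2}$$
The hypothesis of [DS, Theorem 1.2] gives $|\hat\Theta(\xi)|\le C(M(\xi)/|\xi|)^k$ with $k>s+d/2$, and so implies (1.2). Tensor B-splines of any order $k>s+1/2$ also satisfy (1.2), as one sees by summing one coordinate at a time.

### Previous results

The most general scaling limit I know is that of De Nitti and Schweiger [DS]. For Lipschitz $\Omega$ they prove that $I_h\varphi_h\to\varphi$ in law in $B^\sigma_{p,q}$ for $\sigma<H$, with no rate. This extends [LSSW] ($s<1$) and [CDH] ($s=2$). Direct couplings are available in special situations, such as on the torus or for the planar free field [Sh]. The endpoint $B^H_{p,\infty}$, $p<\infty$, is left open in [DS]. The endpoint regularity of white noise was studied by Veraar [V].

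The maximum converges for $d<2s$ by [DS], where the cases $d\ge2s$ are posed as open. The following cases were known.

- For $d=2s$: the free field [BDZ, BL], and the membrane model on a cube [Sc], whose extremal process is treated in [GLZ]. Schweiger [Sc] notes that his proof extends to integer $s$ on a cube.
- For $d>2s$: the cases $s=1,2$, and a different discretization with $s<1$ [CCH].

### New results

Let $\Omega^{+r}=\{\operatorname{dist}(\cdot,\Omega)<r\}$ and $\Omega^{-r}=\{\operatorname{dist}(\cdot,\Omega^c)>r\}$, and define
$$\varepsilon_\Omega(r)=r+\sup_{u\in\mathcal B(\Omega^{+r})}\ \inf_{w\in\mathcal B(\Omega^{-r})}\|u-w\|_{H^{s-1}},$$
$$\|f\|_{[\varepsilon]}^2=\int\min(1,\varepsilon\langle\xi\rangle)^2\langle\xi\rangle^{-2s}|\hat f|^2\,\bar d\xi .$$
Call $\Omega$ *stable* if every $u\in H^s(\mathbb R^d)$ supported in $\bar\Omega$ is an $H^s$-limit of functions in $C_c^\infty(\Omega)$.

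**Theorem 1 (coupling).** There are $C_0,C$ such that, with $\varepsilon_h=\varepsilon_\Omega(C_0h)$, for every $h$ there is a jointly Gaussian coupling satisfying
$$\operatorname{sd}\langle I_h\varphi_h-\varphi,f\rangle\le C\|f\|_{[\varepsilon_h]}\qquad\text{for all }f\in\mathcal S(\mathbb R^d).$$
If $\Omega$ is Lipschitz, then $\varepsilon_h\asymp h$. If $\Omega$ is locally the region above a graph with modulus of continuity $\omega$, then $\varepsilon_h\le C(h+\omega(Ch))$. In general, $\varepsilon_h\to0$ if and only if $\Omega$ is stable.

Let $P_j$, $j\ge0$, be the Littlewood–Paley blocks, so that $\|u\|_{B^\sigma_{p,q}}=\|(2^{j\sigma}\|P_ju\|_p)_j\|_{\ell^q}$. Put $\kappa=0$ if $p<\infty$ and $\kappa=1/2$ if $p=\infty$. Write $L(\varepsilon)=\log(e+1/\varepsilon)$.

**Theorem 2 (sharp rates).** Let $p,q\in[1,\infty]$, $\beta\in[1,\infty)$ and $\delta=H-\sigma>0$. Let $\mathcal W(h)$ be the $\beta$-Wasserstein distance between the laws of $I_h\varphi_h$ and $\varphi$ for the norm of $B^\sigma_{p,q}(\mathbb R^d)$.

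(a) For every $\Omega$,
$$\mathcal W(h)\le C\begin{cases}\varepsilon_h^\delta L(\varepsilon_h)^\kappa,&\delta<1,\\ \varepsilon_hL(\varepsilon_h)^{\kappa+1/q},&\delta=1,\\ \varepsilon_h,&\delta>1.\end{cases}$$

(b) For every $\Omega$ and all small $h$, $\mathcal W(h)\ge ch^\delta L(h)^\kappa$.

(c) For $\Omega=(0,1)^d$ and all large $N$, $\mathcal W(h)\ge ch$ on at least half of the interval $1/N\le h<1/(N-1)$.

On every Lipschitz domain we therefore have
$$\mathcal W(h)\asymp h^\delta\log^\kappa(1/h)\qquad\text{if }0<\delta<1,\text{ or if }\delta=1\text{ and }q=\infty .$$
For $\delta>1$ the rate $h$ is optimal in the class of Lipschitz domains. In that class the only remaining gap is the factor $L^{1/q}$ at $\delta=1$. We do not claim that (a) is sharp on rougher domains.

Part (a) extends the convergence in [DS] to all stable open sets. Some hypothesis on $\Omega$ is necessary. For $d=1$ and $s>1/2$, the sets $(0,2)\setminus\{1\}$ and $(0,2)$ have different continuous fields, but the same discrete field whenever $1/h\notin\mathbb Z$.

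**Theorem 3 (endpoint).** Let $p<\infty$.

(a) The $B^H_{p,\infty}$-norms of $\varphi$ and $I_h\varphi_h$ have Gaussian tails, uniformly in $h$. If $\Omega$ is stable, then $I_h\varphi_h\to\varphi$ in every $\beta$-Wasserstein distance for the norm $\sup_jw_j2^{jH}\|P_ju\|_p$, for every positive sequence $w_j\to0$.

(b) There is $c>0$ such that almost surely $\inf_{u\in H^s}\|\varphi-u\|_{B^H_{p,\infty}}\ge c$. Convergence in law $I_h\varphi_h\to\varphi$ in the norm topology of $B^H_{p,\infty}$ fails along every sequence $h\to0$.

**Theorem 4 (maximum).** Let $\varphi_h^*=\max_{\Omega_h}\varphi_h$.

(a) If $d<2s$ and $\Omega$ is Lipschitz, the 1-Wasserstein distance between $\varphi_h^*$ and $\max\varphi$ is $O(h^{\min(H,1)}L(h)^{3/2})$.

(b) Let $d>2s$ and $|\partial\Omega|=0$. Put $g_0=\int_{\mathbb T_1}M^{-2s}\bar d\xi$, $n=|\Omega_h|$, $a_n=\sqrt{2\log n}$ and $b_n=a_n-\log(4\pi\log n)/(2a_n)$. Then, as $h\to0$,
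$$\mathbb P\big(g_0^{-1/2}h^{-H}\varphi_h^*\le b_n+t/a_n\big)\to\exp(-e^{-t})\qquad(t\in\mathbb R).$$

(c) Let $d=2s$, and let $\Omega$ be stable with $|\partial\Omega|=0$ (for example, Lipschitz). Put $\gamma=(2\pi)^{-d}|S^{d-1}|$ and $m_N=\sqrt{2d}\log N-\frac3{2\sqrt{2d}}\log\log N$. There is a random variable $Z\in(0,\infty)$ such that, as $h\to0$,
$$\mathbb P\big(\gamma^{-1/2}\varphi_h^*\le m_{1/h}+t\big)\to\mathbb E\exp\big(-Ze^{-\sqrt{2d}\,t}\big)\qquad(t\in\mathbb R).$$

Part (c) covers all odd dimensions, including the example $d=3$, $s=3/2$ singled out in [DS].

## 2. A coupling lemma

The following lemma reduces Theorem 1 to a comparison of the convex sets in (1.1). Its proof combines the Gaussian optimal transport map [OP], the use of its eigenbasis as in Fuchs and Caves [FC], and a minimax exchange like that of Paty and Cuturi [PC].

**Lemma 5.** Let $X,Y$ be centred Gaussian tempered distributions, and let $\|\cdot\|_*$ be a continuous inner-product norm on $\mathcal S$. Suppose that
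$$|\operatorname{sd}\langle X,f\rangle-\operatorname{sd}\langle Y,f\rangle|\le\|f\|_*\qquad\text{for all }f.$$
Then there is a jointly Gaussian coupling with $\operatorname{sd}\langle X-Y,f\rangle\le\|f\|_*$ for all $f$.

*Proof.* First let $X,Y$ be vectors in $\mathbb R^n$ with covariances $A,B$, and let the norm be Euclidean. Adding $tI$ to both $A$ and $B$ preserves the hypothesis. By compactness as $t\downarrow0$, we may assume $A,B>0$.

The matrices $\operatorname{Cov}(X-Y)$ of jointly Gaussian couplings form a compact convex set $\mathcal D$. By the minimax theorem,
$$\min_{D\in\mathcal D}\|D\|_{\rm op}=\max_{\Pi\ge0,\ \operatorname{tr}\Pi=1}\ \min_{D\in\mathcal D}\operatorname{tr}(\Pi D).$$
By continuity it suffices to bound the inner minimum by 1 when $\Pi>0$. Put $R=\Pi^{1/2}$, $A_1=RAR$, $B_1=RBR$ and
$$T=A_1^{-1/2}\big(A_1^{1/2}B_1A_1^{1/2}\big)^{1/2}A_1^{-1/2}.$$
Then $T>0$ and $TA_1T=B_1$, so $Y=R^{-1}TRX$ defines a coupling.

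Let $(e_i)$ be an orthonormal eigenbasis of $T$ and put $f_i=Re_i$. Then $f_i\cdot Y$ is a positive multiple of $f_i\cdot X$. Hence, for this coupling,
$$\operatorname{tr}(\Pi D)=\sum_i\mathbb E\big(f_i\cdot(X-Y)\big)^2=\sum_i\big(\operatorname{sd}(f_i\cdot X)-\operatorname{sd}(f_i\cdot Y)\big)^2\le\sum_i|f_i|^2=1 .$$

In general, choose a $\|\cdot\|_*$-orthonormal sequence $(g_i)$ whose span is dense in $\mathcal S$, and apply the above to its first $n$ terms. The cross-covariances are bounded entrywise, so they converge along a diagonal subsequence. This gives a jointly Gaussian coupling of the sequences $(\langle X,g_i\rangle)$ and $(\langle Y,g_i\rangle)$, which determine $X$ and $Y$ measurably. The bound extends to all $f$ by density. ∎

## 3. Proof of Theorem 1

For functions supported in a fixed ball we have the Poincaré inequalities
$$\|u\|_{H^s}^2\le C\mathcal E(u),\qquad\int_{\mathbb T_h}\langle\xi\rangle^{2s}|\hat v|^2\,\bar d\xi\le C\mathcal E_h(v).\tag{3.1}$$
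Indeed $|\hat u|\le C\|u\|_2$, so the frequencies $|\xi|\le c$ carry at most half of $\|u\|_2^2$. The same holds on the lattice, and $M_h\asymp|\xi|$ on $\mathbb T_h$. By (1.1) it follows that
$$\operatorname{Var}\langle\varphi_h,g\rangle_h\le C\int_{\mathbb T_h}\langle\xi\rangle^{-2s}|\hat g|^2\,\bar d\xi.\tag{3.2}$$
Since $\widehat{I_hv}(\xi)=\hat\Theta(h\xi)\hat v(\xi)$ and $\hat v$ is periodic,
$$\mathcal E(I_hv)=\int_{\mathbb T_h}h^{-2s}S_\Theta(h\xi)|\hat v|^2\,\bar d\xi\le C\mathcal E_h(v).\tag{3.3}$$

The key point is that one can pass between the lattice and the continuum in both directions without increasing the energy at all.

**Lemma 6.** There are linear maps $J_h$ (lattice to continuum) and $A_h$ (continuum to lattice), each enlarging supports by less than $C_0h$, such that
$$\mathcal E(J_hv)\le\mathcal E_h(v),\qquad\mathcal E_h(A_hu)\le\mathcal E(u).$$
For $u,v$ supported in a fixed ball,
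$$\|J_hv-I_hv\|_{H^{s-1}}\le Ch\,\mathcal E_h(v)^{1/2},\qquad\|I_hA_hu-u\|_{H^{s-1}}\le Ch\,\mathcal E(u)^{1/2}.$$

*Proof.* For an integer $K\ge1$, let $\eta_K$ be the uniform probability density on $[-K/2,K/2]^d$. Then $\hat\eta_K(\xi)=\prod_j\frac{\sin(K\xi_j/2)}{K\xi_j/2}$. For $\xi\in\mathbb T_1$ and $n\in\mathbb Z^d\setminus\{0\}$,
$$|\hat\eta_K(\xi)|^2\le(1+cK^2|\xi|^2)^{-1},\qquad|\hat\eta_K(\xi+2\pi n)|\le\min(|\xi|,1/K).$$
The second bound uses a factor with $n_j\ne0$ and the fact that $K$ is an integer.

The function $|\hat\Theta|^2$ is smooth, even and equal to 1 at 0. So $|\xi|^{2s}|\hat\Theta(\xi)|^2\le(1+C|\xi|^2)M(\xi)^{2s}$ on $\mathbb T_1$. Using (1.2) for the terms $n\ne0$, we obtain
$$\frac{S_{\Theta*\eta_K}(\xi)}{M(\xi)^{2s}}\le\frac{1+C|\xi|^2}{1+cK^2|\xi|^2}+C\min(|\xi|^2,K^{-2})\le\frac{1+C'|\xi|^2}{1+cK^2|\xi|^2},$$
with $C'$ independent of $K$. Fix $K$ with $cK^2\ge C'$, and let $J_h$ be interpolation with the kernel $\Theta*\eta_K$. The identity in (3.3) gives $\mathcal E(J_hv)\le\mathcal E_h(v)$. The bound on $J_hv-I_hv$ follows from $|\hat\eta_K(h\xi)-1|\le Ch|\xi|$, (3.1) and (3.3).

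Let $A_hu(x)$ be the average of $u$ over $x+[-h/2,h/2]^d$, and put $b(\xi)=\hat\eta_1(h\xi)$. With $\zeta$ ranging over $(2\pi/h)\mathbb Z^d$, Poisson summation gives
$$\widehat{A_hu}(\xi)=\sum_\zeta b(\xi+\zeta)\hat u(\xi+\zeta),\qquad\sum_\zeta b(\xi+\zeta)^2=1 .$$
Cauchy–Schwarz and $M_h(\xi)=M_h(\xi+\zeta)\le|\xi+\zeta|$ now give $\mathcal E_h(A_hu)\le\mathcal E(u)$.

In particular, $e=I_hA_hu-u$ satisfies $\|e\|_{H^s}^2\le C\mathcal E(u)$. Off $\mathbb T_h$ we have $\langle\xi\rangle^{-1}\le h$, so these frequencies contribute at most $Ch^2\mathcal E(u)$ to $\|e\|_{H^{s-1}}^2$. On $\mathbb T_h$,
$$|\hat\Theta(h\xi)b(\xi)-1|\le Ch|\xi|,\qquad\sum_{\zeta\ne0}b(\xi+\zeta)^2=1-b(\xi)^2\le Ch^2|\xi|^2 .$$
Hence $|\hat e(\xi)|^2\le Ch^2|\xi|^2\sum_\zeta|\hat u(\xi+\zeta)|^2$ there. Multiply by $\langle\xi\rangle^{2s-2}$, use $\langle\xi\rangle\le\langle\xi+\zeta\rangle$, and integrate over $\mathbb T_h$. ∎

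**The coupling.** Take $C_0\ge1$ and put $r=C_0h$.

If $v\in\mathcal B_h$, then $J_hv\in\mathcal B(\Omega^{+r})$. So $I_hv$ is within $C\varepsilon_h$ of $\mathcal B(\Omega^{-r})\subset\mathcal B(\Omega)$ in $H^{s-1}$.

Conversely, any $u\in\mathcal B(\Omega)$ is within $\varepsilon_h$ of some $w\in\mathcal B(\Omega^{-r})$ in $H^{s-1}$. Then $A_hw\in\mathcal B_h$ and $\|I_hA_hw-u\|_{H^{s-1}}\le C\varepsilon_h$.

Both $I_h\mathcal B_h$ and $\mathcal B(\Omega)$ are bounded in $H^s$. Thus each element of either set differs from an element of the other by some $e$ with $\|e\|_{H^s}+\varepsilon_h^{-1}\|e\|_{H^{s-1}}\le C$. By Cauchy–Schwarz, $|\langle e,f\rangle|\le C\|f\|_{[\varepsilon_h]}$. Now (1.1) yields
$$|\operatorname{sd}\langle I_h\varphi_h,f\rangle-\operatorname{sd}\langle\varphi,f\rangle|\le C\|f\|_{[\varepsilon_h]},$$
and Lemma 5 gives the coupling.

**Graph domains.** We use localized translations, a device of Savaré [Sa] (see also [BN]). Cover $\partial\Omega$ by finitely many open sets $O_i$, $i\ge1$, in each of which $\Omega=\{x_d>\phi_i(x')\}$ after a rotation. Here $\phi_i$ has nondecreasing modulus of continuity $\omega$. Let $\nu_i$ be the upward unit vector in $O_i$.

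Choose nonnegative $\chi_i\in C_c^\infty(O_i)$ such that $\chi_0=1-\sum_{i\ge1}\chi_i$ is nonnegative and vanishes near $\partial\Omega$. Put $\nu_0=0$. For small $r$ set $t=3r+\omega(3r)$, $\tau_iu=u(\cdot-t\nu_i)$ and
$$Tu=\sum_{i\ge0}\chi_i\tau_iu=u+\sum_{i\ge1}\chi_i(\tau_iu-u).$$

Let $u\in\mathcal B(\Omega^{+r})$. We claim that $Tu$ has compact support in $\Omega^{-r}$. If $x\in\operatorname{supp}(\chi_i\tau_iu)$ with $i\ge1$, there is $y\in\bar\Omega$ with $|x-t\nu_i-y|\le r$. For $|z-x|<2r$, both $y$ and $z$ lie in $O_i$, and
$$z_d>y_d+t-3r\ge\phi_i(y')+\omega(3r)\ge\phi_i(z').$$
So $B(x,2r)\subset\Omega$. The term $\chi_0u$ is supported in a fixed compact subset of $\Omega$. This proves the claim.

We have $\|\tau_iu-u\|_{H^{s-1}}\le t\|u\|_{H^s}\le Ct$, and therefore $\|Tu-u\|_{H^{s-1}}\le Ct$. By convexity, for $g\in L^2$,
$$\|Tg\|_2^2\le\int\sum_{i\ge0}\chi_i(x+t\nu_i)\,g(x)^2\,dx\le(1+Ct)\|g\|_2^2 .$$
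With $D=(-\Delta)^{s/2}$,
$$DTu=TDu+\sum_{i\ge1}[D,\chi_i](\tau_iu-u).$$
Each commutator is bounded from $H^{s-1}$ to $L^2$. This follows from Young's inequality and
$$\big||\xi|^s-|\eta|^s\big|\le C\langle\xi-\eta\rangle^{s+1}\langle\eta\rangle^{s-1}.$$
To check the last bound, use the mean value theorem if $\langle\eta\rangle\ge4\langle\xi-\eta\rangle$, and otherwise bound the two terms separately.

Consequently $\mathcal E(Tu)^{1/2}\le1+C_1t$. The function $Tu/(1+C_1t)$ lies in $\mathcal B(\Omega^{-r})$ and is within $Ct$ of $u$ in $H^{s-1}$. Thus $\varepsilon_\Omega(r)\le C(r+\omega(3r))$ for small $r$. For the remaining $r\le C_0$ this follows from (3.1).

**Stable sets.** Let $\Omega$ be stable, $r_n\to0$ and $u_n\in\mathcal B(\Omega^{+r_n})$. A subsequence converges weakly in $H^s$, and strongly in $H^{s-1}$, to some $u$ supported in $\bar\Omega$ with $\mathcal E(u)\le1$. By stability $u\in\mathcal B(\Omega)$, which is the closure of $\bigcup_r\mathcal B(\Omega^{-r})$. Hence $\varepsilon_\Omega(r)\to0$.

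Conversely, suppose that $\varepsilon_\Omega(r)\to0$. A function $u\in H^s$ supported in $\bar\Omega$ with $\mathcal E(u)\le1$ lies in every $\mathcal B(\Omega^{+r})$. It is therefore an $H^{s-1}$-limit of elements of the weakly compact set $\mathcal B(\Omega)$, and so belongs to that set. ∎

## 4. Proofs of Theorems 2 and 3

### Upper bounds

**Lemma 7.** Let $X$ be a centred Gaussian distribution supported in a fixed ball, with $\operatorname{sd}\langle X,f\rangle\le\|f\|_{[\varepsilon]}$ for all $f$. For $p\in[1,\infty]$, the variable
$$\Xi=\sup_{j\ge0}\frac{2^{jH}\|P_jX\|_p}{(j+1)^\kappa\min(1,2^j\varepsilon)}$$
satisfies $\mathbb P(\Xi>C+t)\le Ce^{-ct^2}$ for $t\ge1$, uniformly in $\varepsilon>0$.

*Proof.* Put $X_j=2^{jH}P_jX/\min(1,2^j\varepsilon)$. The hypothesis gives
$$\operatorname{sd}X_j(x)\le C,\qquad\operatorname{sd}\langle X_j,g\rangle\le C2^{-jd/2}\|P_jg\|_2.\tag{4.1}$$
Outside a larger fixed ball $B$ we also have
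$$\operatorname{sd}X_j(x)\le C2^{-jd}\langle x\rangle^{-d-1}.\tag{4.2}$$
To see this, write $X=\chi X$ with a fixed cutoff $\chi$. Then use the rapid decay of the kernel of $P_j$ and the bound $\|f\|_{[\varepsilon]}\le\min(1,\varepsilon)\|f\|_{H^1}$.

Gaussian moments now give $\mathbb E\|X_j\|_n\le C\sqrt n$ for $1\le n<\infty$. Bernstein's inequality $\|X_j\|_\infty\le C2^{jd/n}\|X_j\|_n$, with $n=j+1$, handles $p=\infty$. So $\mathbb E\|X_j\|_p\le C(j+1)^\kappa$ in all cases.

Next,
$$\sup_{\|g\|_{p'}\le1}\operatorname{sd}\langle X_j,g\rangle\le C2^{-jd/\max(p,2)}.$$
For $p\ge2$ this follows from (4.1) and Bernstein's inequality. For $p<2$, apply (4.1) to $g1_B$ and (4.2) to $g1_{B^c}$. Gaussian concentration gives
$$\mathbb P\big(\|X_j\|_p>(j+1)^\kappa(C+t)\big)\le e^{-c(j+1)t^2}.$$
Summing over $j$ finishes the proof. ∎

Apply the lemma to a constant multiple of $I_h\varphi_h-\varphi$, in the coupling of Theorem 1. This gives
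$$\|I_h\varphi_h-\varphi\|_{B^\sigma_{p,q}}\le C\,\Xi\,\big\|\big(2^{-j\delta}(j+1)^\kappa\min(1,2^j\varepsilon_h)\big)_j\big\|_{\ell^q}.$$
Splitting the sequence at $2^j\varepsilon_h=1$ proves Theorem 2(a).

If $w_j\to0$ and $\varepsilon_h\to0$, then $\sup_jw_j\min(1,2^j\varepsilon_h)\to0$. This proves the convergence in Theorem 3(a). The tail bounds there follow from Lemma 7 with $\varepsilon=1$, because $\mathcal B(\Omega)$ and $I_h\mathcal B_h$ are bounded in $H^s$.

### Lower bounds

Fix an integer $m$ with $2m>\max(s,|\sigma|,|H|)$. Choose a nonzero $\psi_0\in C_c^\infty(B(0,1/2))$ such that $\psi=\Delta^m\psi_0$ is orthogonal to all integer translates of $\Theta$. This imposes only finitely many linear conditions. Note that $\psi\ne0$.

For small $h$, the set $D_h=\{x\in h\mathbb Z^d:B(x,h)\subset\Omega\}$ has order $h^{-d}$ points. Let $\|\cdot\|_{p,h}$ be the $\ell^p$-norm on $D_h$ with weight $h^d$, and define
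$$N_{h,p}(u)=\big\|\big(\langle u,h^{-d}\psi((\cdot-x)/h)\rangle\big)_{x\in D_h}\big\|_{p,h}.$$
This seminorm vanishes on the range of $I_h$. We claim that
$$N_{h,p}(u)\le Ch^\tau\|u\|_{B^\tau_{p,\infty}}\qquad(|\tau|<2m),\tag{4.3}$$
$$\mathbb P\big(N_{h,p}(\varphi)\le ch^HL(h)^\kappa\big)\le\exp(-ch^{-d/3}).\tag{4.4}$$

Put $g_a=\sum_{x\in D_h}a_x\psi((\cdot-x)/h)$. The summands have disjoint supports. Hence $\|\Delta^mg_a\|_{p'}\le Ch^{-2m}\|a\|_{p',h}$, and $g_a=h^{2m}\Delta^m\tilde g$ with $\|\tilde g\|_{p'}\le C\|a\|_{p',h}$. By Bernstein's inequalities,
$$\|P_jg_a\|_{p'}\le C\min\big(2^jh,(2^jh)^{-1}\big)^{2m}\|a\|_{p',h}.$$
Thus $\|g_a\|_{B^{-\tau}_{p',1}}\le Ch^\tau\|a\|_{p',h}$, and (4.3) follows by duality.

Interpolating between $g_a$ and $\Delta^mg_a$ in $L^2$ gives $\mathcal E(g_a)\le Ch^{-2s}\|g_a\|_2^2$. Since $g_a\in C_c^\infty(\Omega)$, (1.1) gives
$$\operatorname{Var}\langle\varphi,g_a\rangle\ge\|g_a\|_2^4/\mathcal E(g_a)\ge ch^{2s+d}\sum_xa_x^2 .$$
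So the Gaussian vector defining $N_{h,p}(\varphi)$ has covariance at least $ch^{2H}I$. By Anderson's inequality, it suffices to prove (4.4) for a vector of independent variables of variance $ch^{2H}$.

Consider $n$ independent standard normals, with $n$ large. At least half of them exceed $1/2$ in modulus, except with probability $e^{-cn}$. At least one exceeds $\sqrt{\log n}$, except with probability $e^{-n^{1/3}}$. These two facts give (4.4) for $p<\infty$ and $p=\infty$ respectively.

*Proof of Theorem 2(b).* In any coupling, (4.3) gives
$$\|\varphi-I_h\varphi_h\|_{B^\sigma_{p,q}}\ge ch^{-\sigma}N_{h,p}(\varphi-I_h\varphi_h)=ch^{-\sigma}N_{h,p}(\varphi).$$
Now apply (4.4). ∎

*Proof of Theorem 3(b).* Let $N(u)=\limsup_{j}2^{jH}N_{2^{-j},1}(u)$. Since $N_{h,1}\le CN_{h,p}$, (4.3) gives $N(u)\le C\|u\|_{B^H_{p,\infty}}$. Used with $p=2$ and $\tau=s>H$, it also shows that $N$ vanishes on $H^s$. By (4.4) and Borel–Cantelli, $N(\varphi)\ge c$ almost surely. This proves the first assertion.

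The function $\min(N,c)$ is bounded, measurable and norm-continuous. It equals 0 at $I_h\varphi_h\in H^s$ and equals $c$ at $\varphi$. This rules out convergence in law. ∎

*Proof of Theorem 2(c).* Let $f\in C_c^\infty$ equal 1 near $[0,1]^d$. For small $h$ we have $\langle I_h\varphi_h,f\rangle=h^d\sum_x\varphi_h(x)$. Denote its standard deviation by $\lambda(h)$. By Theorem 1, $\lambda(h)\to\lambda_0=\operatorname{sd}\langle\varphi,f\rangle>0$.

The field $h^{-H}\varphi_h(h\,\cdot)$ is the unit-lattice field on $h^{-1}\Omega_h$. For $1/N\le h<1/(N-1)$ this set is $\{1,\dots,N-1\}^d$. On that interval, therefore, $\lambda(h)$ is a constant multiple of $h^{s+d/2}$, and $\lambda'(h)=(s+d/2)\lambda(h)/h\ge cN$.

The interval has length at least $N^{-2}$, so $|\lambda(h)-\lambda_0|\ge c'h$ on at least half of it. Finally, $u\mapsto|\langle u,f\rangle|$ is Lipschitz on $B^\sigma_{p,q}$. Comparing its expectations gives $\mathcal W(h)\ge c|\lambda(h)-\lambda_0|$. ∎

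## 5. The maximum for $d\ne2s$

*Proof of Theorem 4(a).* Take $\Theta$ to be a tensor B-spline of high order. Its translates form a nonnegative partition of unity. So $|\varphi_h^*-\max I_h\varphi_h|$ is at most a constant times the largest nearest-neighbour increment of $\varphi_h$.

By (3.2), each increment has variance at most
$$Ch^2\int_{\mathbb T_h}\langle\xi\rangle^{2-2s}d\xi\le Ch^{2\min(H,1)}L(h).$$
There are $O(h^{-d})$ nonzero increments, so the largest has expectation $O(h^{\min(H,1)}L(h))$. Now apply Theorem 2(a) in $B^0_{\infty,1}\subset L^\infty$. ∎

*Proof of Theorem 4(b).* Here $H<0$. Let $A=h^{-1}\Omega_h$ and $\phi=h^{-H}\varphi_h(h\,\cdot)$. Let $\Psi$ be the stationary centred Gaussian field on $\mathbb Z^d$ with covariance $g(x)=\int_{\mathbb T_1}e^{ix\cdot\xi}M^{-2s}\bar d\xi$. By (1.1) and Cauchy–Schwarz, $\operatorname{Cov}\phi\le\operatorname{Cov}\Psi$ as matrices. So on $A$ we may write $\Psi=\phi+\phi'$ with independent Gaussian summands.

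Put $z=1-M^2/(4d)$, so that $0\le z\le e^{-c|\xi|^2}$ on $\mathbb T_1$. The binomial series gives $M^{-2s}=\sum_kc_kz^k$ with $0\le c_k\le C(k+1)^{s-1}$. For $R\ge1$ define $F$ by $\hat F=\sum_{k<R}c_kz^k$. Then $F$ is supported in $\{|x|<R\}$, and
$$\|g-F\|_\infty\le C\sum_{k\ge R}k^{s-1-d/2}\le CR^H .$$
In particular $|g(x)|\le C|x|^H$.

Since $0\le\hat F\le M^{-2s}$, we have $\mathcal E_1(F)\le F(0)$. If $\operatorname{dist}(x,\mathbb Z^d\setminus A)\ge R$, testing (1.1) with $F(\cdot-x)$ gives $\operatorname{Var}\phi(x)\ge F(0)$. Hence $\operatorname{Var}\phi'(x)\le CR^H$.

Let $A'$ be the set of such $x$ for $R=h^{-1/2}$. Then $a_n\max_{A'}|\phi'|\to0$ in probability. Also $|A'|/n\to1$, because $|\partial\Omega|=0$.

Put $u=b_n+t/a_n$, and let $\Phi$ be the standard normal distribution function. Then $n(1-\Phi(u))\to e^{-t}$ and $e^{-u^2}\asymp n^{-2}\log n$. Since $\operatorname{Var}\phi\le g_0$, a union bound shows that $A\setminus A'$ is negligible. It remains to treat $\max_{A'}\Psi$.

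Let $r_x=|g(x)|/g_0$. We have $\bar r=\sup_{x\ne0}r_x<1$, since $g$ has a spectral density and tends to zero. The normal comparison inequality [LLR, §4.2] gives
$$\Big|\mathbb P\big(\max_{A'}\Psi\le\sqrt{g_0}\,u\big)-\Phi(u)^{|A'|}\Big|\le C_{\bar r}\sum_{x\ne y\in A'}r_{x-y}\,e^{-u^2/(1+r_{x-y})}.$$
We split the sum as in Berman's classical argument. Pairs with $|x-y|\le n^\alpha$ contribute $O(n^{1+\alpha d-2/(1+\bar r)}\log n)$, which tends to 0 for small $\alpha>0$. The other pairs contribute $O(n^{\alpha H}\log n)\to0$. Since $\Phi(u)^{|A'|}\to\exp(-e^{-t})$, the result follows. ∎

## 6. The maximum for $d=2s$

As in [Sc], we use the criterion of Ding, Roy and Zeitouni. We need the following special case of [DRZ, Proposition 1.1 and Theorems 1.2–1.4].

**Theorem (Ding–Roy–Zeitouni).** Let $U_N$ be centred Gaussian fields on $\{0,\dots,N-1\}^d$ whose covariances satisfy
$$\Big|c_N(u,v)-\log\frac N{1+|u-v|}\Big|\le\alpha\qquad\text{for all }u,v.\tag{6.1}$$
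Then $\max U_N-m_N$ is tight. For $z\ge1$, $t\in\mathbb R$ and every subset $A$,
$$\mathbb P(\max U_N\ge m_N+z)\le C_\alpha ze^{-\sqrt{2d}\,z},\qquad\mathbb P\big(\max_AU_N\ge m_N+t\big)\le C_{\alpha,t}\Big(\frac{|A|}{N^d}\Big)^{1/2}.\tag{6.2}$$
Suppose in addition that, for fixed $u,v\in\mathbb Z^d$ and locally uniformly in $x\in(0,1)^d$, respectively in $x\ne y$,
$$c_N(Nx+u,Nx+v)-\log N\to f_1(x)+f_2(u,v),\qquad c_N(Nx,Ny)\to f_3(x,y),$$
with $f_1,f_3$ continuous. Then $\mathbb P(\max U_N\le m_N+t)\to\mathbb E\exp(-Ze^{-\sqrt{2d}\,t})$ for some positive random variable $Z$.

We prove only interior estimates for the Green function. A gluing argument then removes the need for boundary estimates, and also the restriction to cubes.

We say that lattice functions *converge uniformly* if their difference from some continuous function tends to zero uniformly on lattice points.

### 6.1 Covariances

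For $\mu\ge1$, let $Y_h^\mu$ be the stationary centred Gaussian field on $h\mathbb Z^d$ with covariance
$$\Gamma_h^\mu(x)=\gamma^{-1}\int_{\mathbb T_h}e^{ix\cdot\xi}(\mu^2+M_h^2)^{-d/2}\,\bar d\xi .$$
Write $\Gamma_h=\Gamma_h^1$ and $a_h=(1+M_h^2)^{-d/2}$.

**Lemma 8.** As $h\to0$:

1. $\Gamma_h(hn)+\log h$ converges for each $n\in\mathbb Z^d$.
2. $\Gamma_h$ converges locally uniformly on $\mathbb R^d\setminus\{0\}$.
3. $\Gamma_h(x)=-\log(|x|+h)+O(1)$ on bounded sets.
4. $\Gamma_h^\mu-\Gamma_h$ converges uniformly.

*Proof.* We have $\gamma\Gamma_h(hn)=\int_{\mathbb T_1}\cos(n\cdot\xi)(h^2+M^2)^{-d/2}\bar d\xi$. Subtract $(h^2+|\xi|^2)^{-d/2}1_{|\xi|\le1}$, whose integral is $-\gamma\log h+\text{const}+o(1)$. The difference is dominated by $C_n|\xi|^{2-d}$. This proves (1).

On $\mathbb T_h$ we have
$$a_h\le C\langle\xi\rangle^{-d},\qquad|\nabla a_h|\le C\langle\xi\rangle^{-d-1},\qquad|a_h-\langle\xi\rangle^{-d}|\le Ch^2\langle\xi\rangle^{2-d}.$$
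For $1\le R\le1/h$, one integration by parts shows that the region $|\xi|>R$ contributes $O(1/(R|x|))$ to $\Gamma_h(x)$. The boundary terms on $\partial\mathbb T_h$ cancel by periodicity. Letting $h\to0$ and then $R\to\infty$ proves (2).

For (3) with $h\le|x|\le1$, take $R=1/|x|$. On $|\xi|\le R$, replacing $e^{ix\cdot\xi}a_h$ by $\langle\xi\rangle^{-d}$ costs $O(1)$ and leaves $\log R+O(1)$. The remaining $x$ are covered by (1) and (2).

Finally, the symbol in (4) is $O_\mu(\langle\xi\rangle^{-d-2})$, so dominated convergence applies. ∎

**Lemma 9.** Let $\Omega$ be stable and $G_h(x,y)=\mathbb E\varphi_h(x)\varphi_h(y)$. Then $\gamma^{-1}G_h(x,y)-\Gamma_h(x-y)$ converges locally uniformly on $\Omega\times\Omega$.

*Proof.* Fix a compact $K\subset\Omega$. Choose an even $\chi\in C_c^\infty$ that equals 1 near 0 and satisfies $K+\operatorname{supp}\chi\subset\Omega$. Put $F=\gamma\chi\Gamma_h$, so that
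$$\hat F(\xi)=\int_{\mathbb R^d}\hat\chi(\eta)\,a_h(\xi-\eta)\,\bar d\eta .$$
The function $w=(1+M_h^2)^{1/2}\ge1$ is 1-Lipschitz on $\mathbb R^d$. Hence
$$|a_h(\xi-\eta)-a_h(\xi)|\le C\langle\eta\rangle^{d+2}w(\xi)^{-d-1},$$
and $\hat F=w^{-d}+O(w^{-d-1})$.

Let $\delta_x=h^{-d}1_{\{x\}}$ and $\rho=\delta_0-(-\Delta_h)^sF$. Then on $\mathbb T_h$,
$$|\hat\rho|=|1-M_h^d\hat F|\le C\langle\xi\rangle^{-1}.$$

Write $F_x,\rho_x$ for the translates by $x$. As an operator with respect to $\langle\cdot,\cdot\rangle_h$, $G_h$ satisfies $G_h(-\Delta_h)^sv=v$ for $v$ supported in $\Omega_h$. For lattice points $x\in K$ this gives $G_h\delta_x=F_x+G_h\rho_x$. Using this identity at both $x$ and $y$,
$$G_h(x,y)=F(y-x)+\langle F_y,\rho_x\rangle_h+\langle G_h\rho_y,\rho_x\rangle_h\qquad(x,y\in K).$$

The last two terms are bounded and $\frac12$-Hölder in $(x,y)$, uniformly in $h$. For the first of them this follows from $|\hat F\hat\rho|\le C\langle\xi\rangle^{-d-1}$. The second is the covariance of $\langle\varphi_h,\rho_x\rangle_h$ and $\langle\varphi_h,\rho_y\rangle_h$. By (3.2) these have bounded variance, and
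$$\operatorname{Var}\langle\varphi_h,\rho_x-\rho_{x'}\rangle_h\le C\int\min(1,|\xi||x-x'|)^2\langle\xi\rangle^{-d-2}d\xi\le C|x-x'|.$$

Moreover $(1-\chi)\Gamma_h$ converges locally uniformly, by Lemma 8(2). By Arzelà–Ascoli, every sequence $h\to0$ has a subsequence along which $\gamma^{-1}G_h-\Gamma_h$ converges locally uniformly on $\Omega\times\Omega$.

To see that the limit is unique, test against $f(x)g(y)$ with $f,g\in C_c^\infty(\Omega)$. The sums $h^{2d}\sum f(x)g(y)\Gamma_h(x-y)$ converge by Lemma 8(2) and (3). The sums $h^{2d}\sum f(x)g(y)G_h(x,y)$ converge by Theorem 1. Indeed, $\langle I_h\varphi_h,f\rangle=\langle\varphi_h,f_h\rangle_h$ with $f_h=f+O(h)$ on $\Omega_h$, and (3.2) controls the error. ∎

### 6.2 Proof of Theorem 4(c)

Since $H=0$, replacing $(\Omega,h)$ by $(\lambda\Omega,\lambda h)$ does not change the law of $\varphi_h^*$. It changes the centring by a constant plus $o(1)$. We may therefore assume that $\bar\Omega$ lies in the interior of $Q=[-\frac12,\frac12]^d$. Put
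$$N=\lfloor1/h\rfloor,\qquad\Lambda_h=h\big(\{0,\dots,N-1\}-\lfloor N/2\rfloor\big)^d\subset Q .$$
Note that $m_{1/h}-m_N\to0$.

Call a family of centred Gaussian fields on $\Lambda_h$ *regular* if its covariance minus $\Gamma_h(x-y)$ converges uniformly on $Q\times Q$. By Lemma 8, a regular family satisfies all hypotheses of the Ding–Roy–Zeitouni theorem along any choice of $h_N\in(\frac1{N+1},\frac1N]$. Interlacing two choices shows that the limit law does not depend on the choice. So the conclusion of that theorem holds as $h\to0$.

Let $X_h=\gamma^{-1/2}\varphi_h$, and let $\tilde X_h$ be the corresponding field for the domain $(-1,1)^d$. By Lemma 9, $\tilde X_h$ is regular on $\Lambda_h$. As matrices, $\operatorname{Cov}X_h\le\operatorname{Cov}\tilde X_h$ by (1.1), and $\operatorname{Cov}Y_h^\mu\le\operatorname{Cov}Y_h^1$. For centred Gaussian vectors,
$$\operatorname{Cov}U\le\operatorname{Cov}\tilde U\quad\Longrightarrow\quad\mathbb P(\max U>u)\le2\,\mathbb P(\max\tilde U>u).\tag{6.3}$$
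To see this, write $\tilde U=U+U'$ with $U'$ independent of $U$, and evaluate $U'$ at a maximizer of $U$.

**Gluing.** Let $K\subset\Omega$ be a finite union of closed cubes, and let $0<\ell<\frac12\operatorname{dist}(K,\Omega^c)$. With independent fields, define on $\Lambda_h$
$$\theta(x)=\frac\pi2\min\Big(1,\frac{\operatorname{dist}(x,K)}\ell\Big),\qquad W_h=\cos\theta\;X_h+\sin\theta\;Y_h^\mu .$$
The function $\cos\theta$ has compact support in $\Omega$. By Lemmas 8(4) and 9, the covariance of $W_h$ is $\cos(\theta(x)-\theta(y))\Gamma_h(x-y)$ plus a uniformly convergent term. Since $\theta$ is Lipschitz, Lemma 8(2) and (3) show that $\big(1-\cos(\theta(x)-\theta(y))\big)\Gamma_h(x-y)$ also converges uniformly. Thus $W_h$ is regular.

Fix $t$. Put $u=m_N+t$ and $S=\{0<\operatorname{dist}(\cdot,K)<\ell\}$. Since $W_h=X_h$ on $K$ and $W_h=Y_h^\mu$ off $K\cup S$,
$$\big|\mathbb P(\max_{\Omega_h}X_h\le u)-\mathbb P(\max_{\Lambda_h}W_h\le u)\big|\le p_1+p_2+p_3,$$
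where
$$p_1=\mathbb P\big(\max_{\Omega_h\setminus K}X_h>u\big),\quad p_2=\mathbb P\big(\max_{S\cap\Lambda_h}W_h>u\big),\quad p_3=\mathbb P\big(\max_{\Lambda_h}Y_h^\mu>u\big).$$

*The boundary layer.* By (6.3), and (6.2) applied to $\tilde X_h$,
$$\limsup_{h\to0}p_1\le C_t|\bar\Omega\setminus K|^{1/2}.$$

*The transition layer.* Split $[0,\pi/2]$ into $n=\lceil\log(1/\ell)\rceil$ equal intervals. Let $\theta_k$ be $\theta$ truncated to the $k$-th interval, and put
$$W^{(k)}=\cos\theta_k\,\tilde X_h+\sin\theta_k\,Y_h^1,$$
again with independent fields. On the set $\{\theta=\theta_k\}$, the covariance matrix of $W^{(k)}$ dominates that of $W_h$.

With $r=|x-y|$, the covariance of $W^{(k)}$ differs from $\Gamma_h(x-y)$ by at most
$$C+C\min(1/n,r/\ell)^2(1+|\log r|).$$
For $r\ge\ell^2$ bound the squared minimum by $n^{-2}$, and for $r<\ell^2$ bound it by $r$. This shows that $W^{(k)}$ satisfies (6.1) with $\alpha$ independent of $K,\ell,\mu,k$. Since $|\bar S|\le C_K\ell$, (6.2) and (6.3) give
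$$\limsup_{h\to0}p_2\le C_t\,\lceil\log(1/\ell)\rceil\,(C_K\ell)^{1/2}.$$

*The exterior.* Cover $\Lambda_h$ by $O(\mu^d)$ lattice cubes with $N'=\lfloor1/(\mu h)\rfloor$ points per side. By scaling, $\Gamma_h^\mu(x)=\Gamma_{\mu h}(\mu x)$. So on each cube $Y_h^\mu$ satisfies (6.1) with $N'$ in place of $N$, and with $\alpha$ independent of $\mu$. Since $m_N-m_{N'}\to\sqrt{2d}\log\mu$, the first bound in (6.2) gives, for large $\mu$,
$$\limsup_{h\to0}p_3\le C_t\,\mu^d\cdot\mu^{-2d}\log\mu .$$

**Conclusion.** Choose $K_i$ with $|\bar\Omega\setminus K_i|\to0$, which is possible because $|\partial\Omega|=0$. Then choose $\ell_i\to0$ fast enough and $\mu_i\to\infty$. All three bounds tend to zero, for every $t$.

Let $Z_i$ be the variable in the limit law of the $i$-th glued family. Along a subsequence, $Z_i$ converges in law on $[0,\infty]$ to some $Z$. It follows that
$$\lim_{h\to0}\mathbb P\big(\max_{\Omega_h}X_h\le m_N+t\big)=\mathbb E\exp\big(-Ze^{-\sqrt{2d}\,t}\big)\qquad\text{for all }t .$$

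Finally, $\max_{\Omega_h}X_h-m_N$ is tight. The upper tail is controlled by (6.3) and the tightness for $\tilde X_h$. For the lower tail, restrict $X_h$ to a fixed closed cube inside $\Omega$. By Lemma 9 it satisfies (6.1) there, with a side length comparable to $N$. Letting $t\to+\infty$ and $t\to-\infty$ now gives $Z<\infty$ and $Z>0$ almost surely. ∎

## References

- [BDZ] M. Bramson, J. Ding, O. Zeitouni, *Convergence in law of the maximum of the two-dimensional discrete Gaussian free field*, Comm. Pure Appl. Math. 69 (2016).
- [BL] M. Biskup, O. Louidor, *Conformal symmetries in the extremal process of two-dimensional discrete Gaussian free field*, arXiv:1410.4676.
- [BN] J. P. Borthagaray, R. H. Nochetto, *Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains*, J. Funct. Anal. 284 (2023).
- [CCH] A. Chiarini, A. Cipriani, R. S. Hazra, *Extremes of some Gaussian random interfaces*, arXiv:1509.08903.
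- [CDH] A. Cipriani, B. Dan, R. S. Hazra, *The scaling limit of the membrane model*, arXiv:1801.05663.
- [DRZ] J. Ding, R. Roy, O. Zeitouni, *Convergence of the centered maximum of log-correlated Gaussian fields*, Ann. Probab. 45 (2017), 3886–3928.
- [DS] N. De Nitti, F. Schweiger, *Scaling limits for fractional polyharmonic Gaussian fields*, arXiv:2301.13781.
- [FC] C. A. Fuchs, C. M. Caves, *Mathematical techniques for quantum communication theory*, Open Syst. Inf. Dyn. 3 (1995).
- [GLZ] H. Ge, X. Li, J. Zhao, *Full extremal process in four-dimensional membrane model*, arXiv:2507.19554.
- [LLR] M. R. Leadbetter, G. Lindgren, H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes*, Springer, 1983.
- [LSSW] A. Lodhia, S. Sheffield, X. Sun, S. S. Watson, *Fractional Gaussian fields: a survey*, arXiv:1407.5598.
- [OP] I. Olkin, F. Pukelsheim, *The distance between two random vectors with given dispersion matrices*, Linear Algebra Appl. 48 (1982).
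- [PC] F.-P. Paty, M. Cuturi, *Subspace robust Wasserstein distances*, ICML 2019.
- [Sa] G. Savaré, *Regularity results for elliptic equations in Lipschitz domains*, J. Funct. Anal. 152 (1998).
- [Sc] F. Schweiger, *The maximum of the four-dimensional membrane model*, arXiv:1903.02522.
- [Sh] S. Sheffield, *Gaussian free fields for mathematicians*, Probab. Theory Related Fields 139 (2007).
- [V] M. Veraar, *Regularity of Gaussian white noise on the $d$-dimensional torus*, Banach Center Publ. 95 (2011).
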